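\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\snabla}{\slashed{\nabla}}
\newcommand{\pd}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\allowdisplaybreaks

\begin{document}

\title[Carleman estimates with sharp weights: a short proof]
{A short proof of the Carleman estimates\\ with sharp weights for wave operators\\ with critically singular potentials}
\author{Claude}
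\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carleman estimates of Enciso, Shao and Vergara for the wave operator on the unit ball with a potential that blows up like the inverse square of the distance to the boundary.
The weight, the boundary term and all the bulk terms are retained, while the parameter in the weight ranges over a larger set, the same in every dimension $n \neq 2$.
The proof rests on a change of unknown that turns the singular potential into a damping term for the evolution in the radial direction.
The estimate then follows by integrating a single differential inequality in the radius.
As a consequence, their boundary observability inequality holds with a shorter observation time.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Enciso, Shao and Vergara \cite{ESV}, a global Carleman estimate for the operator
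\begin{equation}\label{operator}
\Box_\ka := -\pd_t^2 + \Delta + \frac{\ka(1-\ka)}{y^2}, \qquad y := 1-r, \qquad r := |x|.
\end{equation}
This acts on the cylinder $\mc{C} := (-T,T) \times B_1$ over the unit ball of $\R^n$, and its potential blows up on the whole lateral boundary $\Gamma := (-T,T) \times \Sph^{n-1}$.

\subsection{Background}

The potential in \eqref{operator} has the homogeneity of two derivatives, so it cannot be treated as a perturbation.
It forces solutions of $\Box_\ka u = 0$ to behave near $\Gamma$ like a combination of $y^\ka$ and $y^{1-\ka}$.
The Dirichlet condition removes the first branch, and the second is measured by a weighted Neumann trace, which is defined through a twisted gradient:
\begin{equation}\label{traces}
D u := y^\ka \nabla_{t,x} (y^{-\ka} u), \qquad \mc{N}_\ka u := \lim_{r \nearrow 1} y^\ka D_r u.
\end{equation}
To be useful for observability, a Carleman estimate must control $|Du|^2$ throughout $\mc{C}$, with $\mc{N}_\ka u$ as its only boundary datum.

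\subsection{Some Existing Results}

Well-posedness for operators of this type was studied by Warnick \cite{Warnick}, by means of twisted derivatives.
For related degenerate equations in one dimension, Gueye \cite{Gueye} proved observability by spectral methods.
The first Carleman estimate for \eqref{operator} with the two features above is that of \cite{ESV}, which holds for $-\frac12 < \ka < 0$ and $n \neq 2$.
A parabolic counterpart on convex domains followed in \cite{ESV2}.

More recently, Jena and Shao \cite{JS} obtained observability in all dimensions, for domains with a suitable convex foliation.
Their Carleman estimate is a different one: it has two large parameters, and it is proved by adding the estimates for two doubly exponential weights with distinct critical points.
On the ball, for $n \geq 2$ and in the absence of lower-order terms, Wei \cite{Wei} showed that the threshold for observability is $T = 1$ for every $\ka < 0$.
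That argument uses Ingham--Beurling inequalities and does not produce a Carleman estimate.

\subsection{The Carleman Estimates}

In a slightly abridged form, the result we prove reads as follows.

\begin{theorem}[Enciso--Shao--Vergara]\label{T.intro}
Let $n \neq 2$ and $-\frac12 < \ka < 0$, and set
\begin{equation}\label{weight}
f := -\frac{y^{1+2\ka}}{1+2\ka} - c t^2,
\end{equation}
with $c > 0$ small enough.
Then, for all large $\la$,
\[
\la \int_\Gamma e^{2\la f} (\mc{N}_\ka u)^2 + \int_{\mc{C}} e^{2\la f} (\Box_\ka u)^2
\gtrsim \int_{\mc{C}} e^{2\la f} \big[ \la |Du|^2 + \la^3 y^{6\ka-1} u^2 \big],
\]
uniformly over smooth $u$ that vanish near $t = \pm T$ and have the Dirichlet asymptotics of Definition \ref{D.admissible}.
\end{theorem}

The full statement, Theorem \ref{T.Carleman}, includes the additional singular bulk terms of \cite[Theorem 4.1]{ESV} and covers every value of $c$ allowed there.
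Indeed, the only condition we need is $2c + 4c^2T^2 < 1$.

\subsection{Ideas of the Proof}

The argument of \cite{ESV} is written in terms of $D$, which amounts to working with $y^{-\ka} u$.
A twisted Morawetz identity then produces a zeroth-order coefficient involving four derivatives of $f$.
Its leading part is negative, and it is cancelled by a weighted Hardy inequality with optimal constant.
The remaining singular terms are compared in three radial regions, with separate arguments for high and low dimensions.

We twist in the opposite direction, and work with $w := y^{\ka} u$.
The Dirichlet branch $y^{1-\ka}$ becomes $y$, so $w$ vanishes linearly at $\Gamma$ and $\mc{N}_\ka u$ is a multiple of its ordinary normal derivative.
Moreover, with primes denoting $\pd_r$,
\begin{equation}\label{key}
y^\ka \Big[ u'' + \frac{\ka(1-\ka)}{y^2} u \Big] = w'' + 2\ka \Big( \frac{w}{y} \Big)'.
\end{equation}
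If we multiply by $w'$ and write $w = y \psi$, the last term contributes
\[
2\ka \psi' w' = 2\ka y (\psi')^2 - \ka (\psi^2)',
\]
a signed square plus an exact derivative.
Thus, for $\ka < 0$, \emph{the potential acts as a damping term when the equation is viewed as an evolution from the boundary inward}.
This structure survives conjugation by $e^{\la f}$, because the term containing $f''$ cancels.

The Carleman estimate thereby reduces to an energy estimate in the variable $r$.
The negative singular coefficient never arises, and we need neither the twisted calculus nor the comparison of regions.
One differential inequality serves for all $n \neq 2$.
Hardy's inequality is used only in the last step, in its classical one-dimensional form, and the value of its constant plays no role.

\begin{remark}
Several ingredients are borrowed.
The weight, the class of admissible functions, and the device of recovering the radial derivative from the square of the multiplier all come from \cite{ESV}.
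Our multiplier is the Morawetz-type \cite{Morawetz} multiplier $S_{f,z}$ of that paper, written in the new unknown and with $z = -1$ instead of $z = -4c$.
Conjugating by $r^{(n-1)/2}$ and differentiating an energy on spheres is the method of Cardoso and Vodev \cite{CV} and Datchev \cite{Datchev} for semiclassical Schr\"odinger operators; for one-dimensional waves, the analogous device is the sidewise energy estimate (see \cite{SZ}).
Dividing by $y^{1-\ka}$, as in $\psi$, is the usual ground state substitution.
Our contribution is the use of \eqref{key} to bring $\Box_\ka$ within reach of this method.
No result of \cite{ESV} is used in the proofs.
\end{remark}

\subsection{Observability}

The wider range of $c$ yields boundary observability, in the presence of time-dependent lower-order terms, as soon as
\begin{equation}\label{time}
T > \frac{\sqrt{6+4\ka}}{1+2\ka};
\end{equation}
see Theorem \ref{T.obs}.
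In \cite[Theorem 5.1]{ESV}, the numerator is $4\sqrt{3}$ for $n \geq 4$, and at least $4\sqrt{15}$ for $n = 1, 3$.
We do not claim that \eqref{time} is optimal.

\subsection{Outline of the Paper}

Section \ref{S.prelim} fixes notation and carries out the change of unknown.
Section \ref{S.mult} contains the energy computation, from which the Carleman estimate is deduced in Section \ref{S.Carleman}.
The application to observability is given in Section \ref{S.obs}.

\section{Preliminaries}\label{S.prelim}

\subsection{The Geometric Setting}

All functions are real-valued.
We fix $n \neq 2$, $-\frac12 < \ka < 0$ and $0 < \theta < 1$, and we assume that $c, T > 0$ satisfy
\begin{equation}\label{c}
2c + 4c^2T^2 \leq 1 - \theta.
\end{equation}
Until the end of Section \ref{S.Carleman}, all constants, and the meaning of ``$\la$ large'', depend only on $n$, $\ka$ and $\theta$.
To keep signs visible, we put
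\[
\si := -2\ka \in (0,1).
\]

We use polar coordinates $x = r\omega$, and we write $g' := \pd_r g$, $g_t := \pd_t g$ and $\snabla g := r^{-1} \nabla_\omega g$.
Note that $y' = -1$, $f' = y^{-\si}$ and $D_r u = u' + \ka u / y$.
When $n = 1$, the sphere $\Sph^0$ carries the counting measure, and angular derivatives are zero.
The symbols $\ip{\cdot}{\cdot}$ and $\| \cdot \|$ denote the inner product and norm of $L^2(\Gamma, dt \, d\omega)$, taken at a fixed radius $r \in (0,1)$.
Since $n \neq 2$, the operator
\[
A := -\Delta_\omega + \tfrac14 (n-1)(n-3)
\]
is nonnegative, both terms being so in
\begin{equation}\label{A}
\ip{Ag}{g} = \| \nabla_\omega g \|^2 + \tfrac14 (n-1)(n-3) \| g \|^2.
\end{equation}

\subsection{Hardy's Inequality}

The classical inequality \cite[Theorem 327]{HLP} states that $\int_0^\infty ( r^{-1} \int_0^r h )^2 \, dr \leq 4 \int_0^\infty h^2$ for $h \geq 0$.
Taking $h = \| g' \|$ on $(0,1)$ and $h = 0$ elsewhere, we see that any $g \in C^1((0,1); L^2(\Gamma))$ satisfies
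\begin{equation}\label{hardy}
\int_0^1 r^{-2} \| g \|^2 \, dr \leq 4 \int_0^1 \| g' \|^2 \, dr \qquad \text{if } \lim_{r \searrow 0} \| g \| = 0.
\end{equation}
By reflection, the same bound holds with $y^{-2}$ in place of $r^{-2}$ if $\| g \| \to 0$ as $r \nearrow 1$.

\subsection{Boundary Asymptotics}

The following is \cite[Definition 2.2]{ESV}, with the traces written out.

\begin{definition}\label{D.admissible}
We say that $u \in C^1(\mc{C})$ is \emph{boundary admissible} if the following limits hold in $L^2(\Gamma)$ as $r \nearrow 1$:
\begin{equation}\label{admissible}
y^\ka D_r u \to \mc{N}_\ka u, \qquad y^{\ka-1} u \to -\frac{\mc{N}_\ka u}{1-2\ka}, \qquad y^\ka u_t \to 0.
\end{equation}
\end{definition}

\subsection{The Change of Unknown}

Let $u \in C^2(\mc{C})$ vanish for $|t|$ near $T$, let $\la \geq 1$, and define, for $0 < r < 1$,
\[
\rho := r^{\frac{n-1}{2}} y^\ka e^{\la f}, \qquad v := \rho u, \qquad \psi := \frac{v}{y}, \qquad F := \rho \, \Box_\ka u.
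\]
Then $v' = y\psi' - \psi$, and differentiating $v = \rho u$ gives
\begin{equation}\label{derivs}
v_t = \rho u_t - 2\la c t v, \qquad v' = \rho D_r u + \si \psi + \Big( \frac{n-1}{2r} + \la y^{-\si} \Big) v.
\end{equation}

\begin{lemma}\label{L.conj}
With $q := y^{-2\si} - 4c^2t^2$ and $Z := 2ct\pd_t + c - 1$, set
\[
Lv := v'' - \si \psi' - v_{tt} - r^{-2} A v + \la^2 q v, \qquad Sv := v' + y^\si Z v.
\]
Then
\begin{equation}\label{conj}
Lv = F + 2\la v + 2\la y^{-\si} Sv.
\end{equation}
\end{lemma}

\begin{proof}
We conjugate $\Box_\ka$ by the three factors of $\rho$ in turn.
The first replaces $\Delta$ by $\pd_r^2 - r^{-2} A$.
The effect of the second is \eqref{key}, which holds because
\[
y^\ka (y^{-\ka} w)'' + \frac{\ka(1-\ka)}{y^2} w = w'' + \frac{2\ka}{y} w' + \frac{\ka(\ka+1) + \ka(1-\ka)}{y^2} w = w'' - \si \Big( \frac{w}{y} \Big)'.
\]
The third replaces $\pd_r$ by $\pd_r - \la y^{-\si}$ and $\pd_t$ by $\pd_t + 2\la ct$.
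Hence
\begin{align*}
F &= (\pd_r - \la y^{-\si})^2 v - \si (\pd_r - \la y^{-\si}) \psi - (\pd_t + 2\la ct)^2 v - r^{-2} A v \\
&= Lv - 2\la ( y^{-\si} v' + 2ct v_t + c v ),
\end{align*}
the two terms $\mp \la \si y^{-\si-1} v$ having cancelled.
The last bracket is $y^{-\si} Sv + v$.
\end{proof}

\section{Multiplier Inequalities}\label{S.mult}

We now pair $Lv$ with $Sv$.
Write $a := \ip{Av}{v} \geq 0$, and define the radial energy $\mc{E}(r) := \mc{E}_0(r) + \mc{E}_1(r)$ by
\begin{align*}
\mc{E}_0 &:= \tfrac12 \big[ \| v' \|^2 + \si \| \psi \|^2 + \| v_t \|^2 - r^{-2} a + \la^2 \ip{qv}{v} \big], \\
\mc{E}_1 &:= y^\si \ip{v' + \psi}{Zv} + y \| \psi \|^2.
\end{align*}

\begin{proposition}\label{P.mult}
For $0 < r < 1$, we have
\begin{align}
\label{mult0} \mc{E}_0' &= \ip{Lv}{v'} + \si y \| \psi' \|^2 + r^{-3} a + \si \la^2 y^{-2\si-1} \| v \|^2, \\
\label{mult1} \mc{E}_1' &\geq \ip{Lv}{y^\si Zv} - \| v' \|^2 + (1-2c) y^\si \| v_t \|^2 - y^\si r^{-2} a.
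\end{align}
\end{proposition}

\begin{proof}
To obtain \eqref{mult0}, differentiate $\mc{E}_0$ and substitute
\begin{gather*}
\ip{\psi}{\psi'} = y \| \psi' \|^2 - \ip{\psi'}{v'}, \qquad \ip{v_t}{v_t'} = -\ip{v_{tt}}{v'}, \\
a' = 2 \ip{Av}{v'}, \qquad q' = 2\si y^{-2\si-1}.
\end{gather*}

For \eqref{mult1}, an integration by parts in $t$ shows that $\ip{g}{Zg} = -\| g \|^2$ whenever $g$ is $C^1$ and vanishes for $|t|$ near $T$.
Also, $Z$ commutes with $\pd_r$ and $\nabla_\omega$, while $\pd_t Z = (Z + 2c) \pd_t$.
Therefore
\begin{equation}\label{m1}
-\ip{v_{tt}}{Zv} = -(1-2c) \| v_t \|^2, \qquad -\ip{Av}{Zv} = a.
\end{equation}
The same integration by parts yields
\begin{equation}\label{m2}
\ip{qv}{Zv} = -\ip{(q + ct q_t) v}{v} \leq 0,
\end{equation}
since $q + ctq_t = y^{-2\si} - 4c^2t^2 - 8c^3t^2 \geq 1 - 4c^2T^2 - 2c > 0$ by \eqref{c}.
The two remaining terms of $Lv$ combine into
\[
v'' - \si \psi' = y \psi'' - (2+\si) \psi' = y^{-1-\si} ( y^{2+\si} \psi' )'.
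\]
Squaring $v' = y\psi' - \psi$ gives $y^2 \| \psi' \|^2 = \| v' \|^2 + ( y \| \psi \|^2 )'$.
As $y^\si \leq 1$, it follows that
\begin{equation}\label{m3}
y^\si \ip{v'' - \si\psi'}{Zv} = \big( y^{2+\si} \ip{\psi'}{Z\psi} \big)' + y^{2+\si} \| \psi' \|^2 \leq \mc{E}_1' + \| v' \|^2.
\end{equation}
Inserting \eqref{m1}--\eqref{m3} into $\ip{Lv}{y^\si Zv}$ proves \eqref{mult1}.
\end{proof}

\section{The Carleman Estimates}\label{S.Carleman}

We can now state and prove the complete version of Theorem \ref{T.intro}.

\begin{theorem}\label{T.Carleman}
Let $n \neq 2$, $-\frac12 < \ka < 0$ and $0 < \theta < 1$, and put $p := \min\{ n-1, 3 \}$.
There are $\la_0, C_0 > 0$, depending only on $n$, $\ka$ and $\theta$, with the following property.
Suppose $c, T > 0$ satisfy \eqref{c}, let $f$ be given by \eqref{weight}, and let $u \in C^2(\mc{C})$ be boundary admissible and vanish for $|t|$ near $T$.
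Then, for every $\la \geq \la_0$,
\begin{align}
\label{Carleman} &\la \int_\Gamma e^{2\la f} (\mc{N}_\ka u)^2 + \int_{\mc{C}} e^{2\la f} (\Box_\ka u)^2 \\
\notag &\quad \geq C_0 \la \int_{\mc{C}} e^{2\la f} \big[ u_t^2 + (D_r u)^2 + |\snabla u|^2 + \la^2 y^{6\ka-1} u^2 + y^{2\ka-2} r^{-p} u^2 \big].
\end{align}
\end{theorem}

\begin{remark}
In every dimension, the hypotheses of \cite[Theorem 4.1]{ESV} imply $c < \frac15$ and $48 c^2T^2 \leq 1$, whence $2c + 4c^2T^2 < \frac25 + \frac1{12} < \frac12$.
That theorem is thus contained in the case $\theta = \frac12$, with constants depending only on $n$ and $\ka$.
The last term of \eqref{Carleman} agrees with the one there for $n = 3$ and $n \geq 4$, and it is an extra term for $n = 1$.
\end{remark}

\subsection{The Conjugated Inequality}

The derivative of $\mc{E}$ controls the quantity
\[
Q(r) := \| v' \|^2 + y^\si \| v_t \|^2 + r^{-3} a + \la^2 y^{-2\si-1} \| v \|^2.
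\]

\begin{lemma}\label{L.mono}
There is a constant $\gamma > 0$ such that, for $\la$ large and $0 < r < 1$,
\begin{equation}\label{mono}
\mc{E}' + \frac{y^\si}{2\la} \| F \|^2 \geq \gamma Q.
\end{equation}
\end{lemma}

\begin{proof}
Adding \eqref{mult0} and \eqref{mult1}, and using $r y^\si \leq (ry)^\si \leq 4^{-\si}$, we get
\[
\mc{E}' \geq \ip{Lv}{Sv} - \| v' \|^2 + (1-2c) y^\si \| v_t \|^2 + (1 - 4^{-\si}) r^{-3} a + \si \la^2 y^{-2\si-1} \| v \|^2.
\]
By \eqref{conj} and Young's inequality,
\[
\ip{Lv}{Sv} \geq \la y^{-\si} \| Sv \|^2 - \frac{y^\si}{4\la} \| F + 2\la v \|^2 \geq \la \| Sv \|^2 - \frac{y^\si}{2\la} \| F \|^2 - 2\la \| v \|^2.
\]
Next, the definition of $S$ gives $\| v' \| \leq 2cT y^{\si/2} \| v_t \| + \| Sv \| + \| v \|$.
We square this, and note from \eqref{c} that $(1 + \frac\theta2) 4c^2T^2 \leq 1 - 2c - \frac\theta2$, to find
\[
\big( 1 + \tfrac\theta4 \big) \| v' \|^2 \leq \big( 1 - 2c - \tfrac\theta2 \big) y^\si \| v_t \|^2 + C \big( \| Sv \|^2 + \| v \|^2 \big).
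\]
Together, the three displays show that
\begin{align*}
\mc{E}' + \frac{y^\si}{2\la} \| F \|^2 &\geq \tfrac\theta4 \| v' \|^2 + \tfrac\theta2 y^\si \| v_t \|^2 + (1 - 4^{-\si}) r^{-3} a \\
&\qquad + (\la - C) \| Sv \|^2 + ( \si \la^2 y^{-2\si-1} - 2\la - C ) \| v \|^2.
\end{align*}
Since $y \leq 1$, this implies \eqref{mono} for $\la$ large.
\end{proof}

\subsection{Boundary Limits}

To integrate \eqref{mono}, we need the behavior of $\mc{E}$ at the two ends of $(0,1)$.

\begin{lemma}\label{L.limits}
If $u$ is boundary admissible and $\la$ is large, then
\[
\limsup_{r \nearrow 1} \mc{E} \leq \frac12 \int_\Gamma e^{2\la f} (\mc{N}_\ka u)^2, \qquad \liminf_{r \searrow 0} \mc{E} \geq 0.
\]
\end{lemma}

\begin{proof}
Let $N := (1+\si)^{-1} e^{\la f} \mc{N}_\ka u \in L^2(\Gamma)$.
As $r \nearrow 1$, we have $\psi \to -N$ by \eqref{admissible}, and hence $y^{-\si} v = y^{1-\si} \psi \to 0$.
Then \eqref{admissible} and \eqref{derivs} give $v_t \to 0$ and $v' \to (1+\si) N - \si N = N$, all in $L^2(\Gamma)$.
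Thus $\mc{E} + \frac12 r^{-2} a \to \frac12 (1+\si) \| N \|^2$, and the first claim follows because $a \geq 0$.

For $r \leq \frac12$, we have $\| \psi \| \leq 2 \| v \|$.
Since $2cT \leq \sqrt{1-\theta}$,
\[
-\mc{E}_1 \leq \big( \| v' \| + 2 \| v \| \big) \big( \sqrt{1-\theta} \, \| v_t \| + \| v \| \big) \leq \tfrac12 \| v' \|^2 + \tfrac12 \| v_t \|^2 + C \| v \|^2.
\]
As $q \geq \theta$, we deduce that $\mc{E} \geq -\frac12 r^{-2} a$ for $\la$ large.
Finally, by \eqref{A},
\[
r^{-2} a = \| \rho \snabla u \|^2 + \tfrac14 (n-1)(n-3) r^{-2} \| \rho u \|^2.
\]
Both $u$ and $\nabla_x u$ are bounded near $r = 0$.
So the first term is zero for $n = 1$ and $O(r^{n-1})$ otherwise, while the second is zero for $n = 1, 3$ and $O(r^{n-3})$ otherwise.
Hence $r^{-2} a \to 0$ as $r \searrow 0$.
\end{proof}

\subsection{Completion of the Proof}

Observe that, for any function $g$ on $\mc{C}$,
\[
\int_{\mc{C}} e^{2\la f} g^2 = \int_0^1 y^\si \| \rho g \|^2 \, dr.
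\]
Integrating \eqref{mono} over $(\varepsilon, 1-\varepsilon)$ and letting $\varepsilon \searrow 0$, we therefore obtain from Lemma \ref{L.limits} that
\begin{equation}\label{integrated}
\la \int_\Gamma e^{2\la f} (\mc{N}_\ka u)^2 + \int_{\mc{C}} e^{2\la f} (\Box_\ka u)^2 \geq 2 \gamma \la \int_0^1 Q \, dr.
\end{equation}
Likewise, the integral on the right-hand side of \eqref{Carleman} equals
\[
\int_0^1 \Big[ y^\si \big( \| \rho u_t \|^2 + \| \rho D_r u \|^2 + r^{-2} \| \nabla_\omega v \|^2 \big) + \big( \la^2 y^{-2\si-1} + y^{-2} r^{-p} \big) \| v \|^2 \Big] \, dr.
\]
We have $2c|t| \leq 1$, $(n-1)^2 r^{-2} \lesssim r^{-p}$ and $y^{-2} r^{-p} \lesssim y^{-2} + r^{-p}$.
By \eqref{A} and \eqref{derivs}, the last integrand is then at most a constant multiple of
\[
Q + y^{-2} \| v \|^2 + r^{-p} \| v \|^2.
\]
Since $\| v \| \to 0$ as $r \nearrow 1$, Hardy's inequality gives $\int_0^1 y^{-2} \| v \|^2 \leq 4 \int_0^1 Q$.
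The bound $\int_0^1 r^{-p} \| v \|^2 \leq 4 \int_0^1 Q$ holds as well.
It is trivial for $n = 1$; for $n = 3$ it is \eqref{hardy}, as $\| v \| = O(r)$; and for $n \geq 4$ it follows from $a \geq \frac34 \| v \|^2$.
Thus \eqref{integrated} implies \eqref{Carleman}, and Theorem \ref{T.Carleman} is proved. \qed

\section{Observability}\label{S.obs}

We close by recording what \eqref{c} gives for the observation time.
The deduction is the standard one, as in \cite[Section 5]{ESV}, except that we use the untwisted energy, as in \cite{JS, Wei}.

\begin{theorem}\label{T.obs}
Let $n \neq 2$ and $-\frac12 < \ka < 0$, and let $T$ satisfy \eqref{time}.
Suppose that $u \in C^2(\mc{C})$ is boundary admissible, that $Du(t, \cdot) \in L^2(B_1)$ for each $t$, and that
\[
\Box_\ka u = X \cdot Du + V u, \qquad |X| \leq K, \qquad |V| \leq K \Big( \frac1y + \frac{n-1}{r} \Big).
\]
Then, with a constant depending only on $n$, $\ka$, $T$ and $K$,
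\begin{equation}\label{obs}
\int_\Gamma (\mc{N}_\ka u)^2 \gtrsim \int_{\{0\} \times B_1} \big( |Du|^2 + u^2 \big).
\end{equation}
\end{theorem}

\subsection{Preliminary Estimates}

Constants may now depend on $T$ and $K$.
For $\frac12 \leq R \leq 1$, let $B_R := \{ |x| < R \}$, and set
\[
W := |Du|^2 + \Big( \frac{1}{y^2} + \frac{n-1}{r^2} \Big) u^2, \qquad
H_R(t) := \int_{\{t\} \times B_R} \Big[ |\nabla_{t,x} u|^2 + \frac{\ka(\ka-1)}{y^2} u^2 \Big].
\]
Then, uniformly in $R$ and $t$,
\begin{equation}\label{W}
(\Box_\ka u)^2 \lesssim W, \qquad \int_{\{t\} \times B_R} W \simeq H_R(t).
\end{equation}
The first relation comes from the equation.
For the second, we use that $\ka(\ka-1) > 0$ and $|D_r u - u'| \leq |u|/y$.
When $n \geq 3$, we also apply the usual Hardy inequality $\int_{\R^n} r^{-2} g^2 \leq 4 (n-2)^{-2} \int_{\R^n} |\nabla g|^2$, valid for $g \in C_c^1(\R^n)$, to the product of $u(t,\cdot)$ with a fixed cutoff that is supported in $B_{1/2}$ and equals $1$ near the origin.

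\begin{lemma}\label{L.energy}
The energy $H := H_1$ is finite, and $H(t) \simeq H(0)$ for $|t| < T$.
\end{lemma}

\begin{proof}
For $R < 1$, integration by parts gives
\[
\frac{d H_R}{dt} = -2 \int_{B_R} u_t \, \Box_\ka u + 2 \int_{\pd B_R} u_t u'.
\]
By \eqref{W}, the first term is bounded in absolute value by $C H_R$.
By \eqref{admissible}, both $\| u_t \|$ and $\| u' \|$ tend to zero as $r \nearrow 1$, so the second term tends to zero in $L^1(-T,T)$ as $R \nearrow 1$.
Gr\"onwall's inequality and monotone convergence then yield $H(t) \leq e^{2CT} H(s)$ for all $s, t \in (-T,T)$.
Moreover, \eqref{admissible} shows that $y^{-2} u^2$ is integrable near $\Gamma$.
Since $Du(s,\cdot) \in L^2(B_1)$, it follows that $H(s)$ is finite for almost every $s$, and hence for every $s$.
\end{proof}

\subsection{Proof of Theorem \ref{T.obs}}

Let $m := (1+2\ka)^{-1}$.
Condition \eqref{time} reads $T^2 > 2m + 4m^2$, which says that $2c + 4c^2T^2 < 1$ when $c = m/T^2$.
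We may thus fix $c > m/T^2$ and $\theta \in (0,1)$ for which \eqref{c} holds.
Choose $0 < \delta < T/2$ so small that $b := m + c\delta^2 \leq c (T-\delta)^2$, and put $I := [-T+\delta, T-\delta]$.
Then
\[
f \geq -b \quad \text{if } |t| \leq \delta, \qquad f \leq -b \quad \text{if } t \notin I.
\]

Take $\xi \in C_c^\infty(-T,T)$ with $\xi = 1$ on $I$.
The function $\xi(t) u$ is boundary admissible, and $(\Box_\ka (\xi u))^2 \lesssim W$ by \eqref{W}.
Since $f \leq 0$, Theorem \ref{T.Carleman} gives
\[
\la \int_{I \times B_1} e^{2\la f} W \lesssim \la \int_\Gamma (\mc{N}_\ka u)^2 + \int_{\mc{C}} e^{2\la f} W.
\]
The last integral is finite by Lemma \ref{L.energy}, so its part over $I \times B_1$ can be absorbed on the left when $\la$ is large.
The bounds on $f$, together with \eqref{W} and Lemma \ref{L.energy}, then lead to
\[
\la e^{-2\la b} H(0) \lesssim \la \int_\Gamma (\mc{N}_\ka u)^2 + e^{-2\la b} H(0).
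\]
For a fixed and sufficiently large $\la$, the last term is absorbed too.
In view of \eqref{W}, this proves \eqref{obs}. \qed

\end{document}
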